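\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Minimizing cones associated with isoparametric foliations]{The classification of minimizing cones\\ associated with isoparametric foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which cones over focal submanifolds, and over minimal products among focal submanifolds and minimal isoparametric hypersurfaces, are area-minimizing. The two focal cones with $g=6$ and multiplicity one are minimizing mod $2$, which settles the last case of a question of Tang and Zhang. For products the list is complete. In particular their dimension bounds $10$ and $37$ are lowered to the optimal values $8$ and $23$.
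\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Isoparametric foliations of spheres supply many of the known area-minimizing cones. For hypercones the subject was settled by the works of Lawson \cite{BL}, Sim\~oes \cite{PS}, Ferus--Karcher \cite{FK}, Lawlor \cite{Law} and Wang \cite{Wang}. Lawlor's curvature criterion also applies in higher codimension, and with it he classified the minimizing cones over products of spheres.

Tang and Zhang \cite{TZ} applied the criterion to focal submanifolds. Extending earlier results on homogeneous examples (see \cite{OS}), they showed that the focal cones with $g=3,4,6$ are minimizing whenever $(m_1,m_2)\ne(1,1)$, and asked about the multiplicities $(1,1)$. Liu \cite{Liu} recently answered the question for $g=3$, and Cui--Jiao--Zhu \cite{CJZ} for $g=4$, where one of the two cones is a complex quadric. The case $g=6$ is stated as open in \cite{CJZ}.

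Throughout, minimizing refers to integral currents when the link is orientable, and to currents mod $2$ otherwise. In \S\ref{S3} we prove

\begin{Thm}\label{T1}
The cones over both focal submanifolds of the isoparametric foliation of $S^7$ with $g=6$ are area-minimizing mod $2$. Consequently, the cone over every focal submanifold of every isoparametric foliation of a sphere is area-minimizing.
\end{Thm}

\begin{rem}
Lawlor's criterion fails for these two cones. It averages over fibres lying in the normal spaces, and so does not see the curvature of the normal bundle. We average over twisted fibres instead. Proving minimality mod $2$ by such averages goes back to Morgan \cite{Mor}, and Liu's moderation criterion \cite{Liu} does so with affine planes as fibres. The normal curvature is also exploited by Murdoch's twisted calibrations \cite{Mur}, which apply to a restricted class of competitors.
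\end{rem}

It was also proved in \cite{TZ} that cones over minimal products of focal submanifolds are minimizing in dimensions at least $10$. If minimal isoparametric hypersurfaces are allowed as factors, their bound is $37$. Products of certain homogeneous spaces are treated in \cite{OS,JCX}, and arbitrary factors in sufficiently high dimension in \cite{Zh}.

An isoparametric hypersurface with $g\le2$ is a sphere or a product of two spheres. So by a \emph{factor} we shall mean a unit sphere of positive dimension, a focal submanifold with $g\geq3$, or a minimal isoparametric hypersurface with $g\ge3$ (a \emph{hypersurface factor}).

\begin{Thm}\label{T2}
Let $M$ be a minimal product of at least two factors, none of them a hypersurface factor, and let $S=\dim M$. Then $C(M)$ is area-minimizing if and only if either $S\ge7$, or $S=6$ and no factor is a circle.
\end{Thm}

\begin{Thm}\label{T3}
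Let $M$ be a minimal product of at least two factors, including a hypersurface factor. Let $S=\dim M$, and let $g$ be the largest number of distinct principal curvatures among the hypersurface factors. Then $C(M)$ is area-minimizing if and only if
\[S\ge 4g-2,\]
with one exception: it is not minimizing when $g=4$, $S=14$ and some hypersurface factor has $g=4$ and multiplicities $(1,m)$ with $m\ge2$.
\end{Thm}

Together with the known classification of hypercones, these theorems decide every case. In particular we obtain

\begin{Thm}\label{T4}
Cones of dimension at least $23$ over minimal products among focal submanifolds and minimal isoparametric hypersurfaces are area-minimizing. For products of focal submanifolds alone, dimension at least $8$ suffices. Both bounds are optimal.
\end{Thm}

The paper is organized as follows. In \S\ref{S2} we collect the facts we need. In \S\ref{S3} we extend Lawlor's criterion and prove Theorem \ref{T1}, leaving some one-variable estimates to the Appendix. In \S\ref{S4} we reduce the problem for products to an inequality on each single factor, and verify it for spheres and focal submanifolds. Hypersurface factors and the non-minimizing cases are treated in \S\ref{S5}. All decimals below are exact rational numbers.

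\section{Preliminaries}\label{S2}

We refer to \cite{CR} for isoparametric foliations. One has $g\in\{1,2,3,4,6\}$, and $m_1=m_2=m$ if $g=3,6$. For $g=4$ the only unequal multiplicities with $m_1<m_2$ and $m_1+m_2\le6$ are $(1,m)$ and $(2,3)$, by the classification \cite{Chi}. The foliation with $g=6$, $m=1$ is unique up to congruence \cite{DN}. We shall also quote the classification of hypercones.

\medskip
\noindent\textbf{Theorem} (\cite{Wang}, see \cite[\S2]{TZ}). \emph{The cone over a minimal isoparametric hypersurface of $S^{n-1}$ with $g\geq 2$ is minimizing if and only if $n\ge4g$ and $(g,m_1,m_2)\ne(2,1,5),(4,1,6)$.}
\medskip

Let $M^d$ be a factor and let $\theta$ be the spherical distance to $M$, signed for a hypersurface. Up to the first focal distance, the normal projection $\pi$ onto $M$ is smooth and has Jacobian $1/w(\theta)$. For a focal submanifold, $0\le\theta<\pi/g$ and
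\begin{equation}\label{wf}
w=\Big(1-\tfrac43\sin^2\theta\Big)^m,\qquad \cos^{m_1}\theta\,\cos^{m_2}2\theta,\qquad \Big(\frac{\sin6\theta}{6\sin\theta}\Big)^m
\end{equation}
for $g=3,4,6$, where $d=2m$, $m_1+2m_2$, $5m$ respectively. For a minimal hypersurface, $d=g(m_1+m_2)/2$ and
\begin{equation}\label{wh}
w=\frac{\sin^{m_1}\phi\,\cos^{m_2}\phi}{\sin^{m_1}\phi_0\,\cos^{m_2}\phi_0},\qquad \phi=\phi_0+\frac{g\theta}2\in\Big(0,\frac\pi2\Big),\qquad \tan^2\phi_0=\frac{m_1}{m_2}.
\end{equation}
For a sphere there is no $\theta$ and $w=1$. We always regard a great sphere as the unit sphere of its span. This does not affect minimality, since orthogonal projection does not increase mass.

The minimal product of factors $M_i^{d_i}\subset\R^{n_i}$ is
\[M=\lambda_1M_1\times\dots\times\lambda_qM_q,\qquad \lambda_i=\sqrt{d_i/S},\qquad S=\textstyle\sum d_i .\]
Put $r_i=|x_i|$, and let $\mathcal U$ be the open cone where all $r_i>0$ and all $\theta_i$ lie in the above ranges. The map $\pi=(\lambda_i\pi_i(x_i/r_i))_i:\mathcal U\to M$ has Jacobian $1/V$, where
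\[V=\prod_i(r_i/\lambda_i)^{d_i}\,w_i(\theta_i).\]

\section{Cones over focal submanifolds}\label{S3}

\subsection{Lawlor's criterion}
We allow $q\geq1$ here. A \emph{test function} is a continuous function $F\ge0$ of the variables $r_i,\theta_i$ which is homogeneous of degree $S+1$, equals $1$ on $M$, vanishes outside $\mathcal U$, and is $C^1$ on $\{F>0\}$. The next statement is Lawlor's retraction argument \cite{Law}, in a form close to that of \cite{OS}.

\begin{prop}\label{P1}
If some test function satisfies $|\nabla F|\le(S+1)V$, then $C(M)$ is minimizing mod $2$, and hence also among integral currents if $M$ is orientable.
\end{prop}

\begin{proof}
Let $T$ have least mass among rectifiable currents mod $2$ with boundary $M$, and let $E=\operatorname{spt}T$. By monotonicity, $E$ is rectifiable and $\mathcal H^{S+1}(E)=\mathbf M(T)$.

For $b\in M$ and $0<\rho<1$, the fibre $\{\pi=b,\ F=\rho\}$ is a radial graph, and it goes to infinity at the boundary of its domain. It meets $C(M)$ exactly once, transversally and inside the unit ball. So it links $M$ mod $2$ and must meet $E$. The map $(\pi,F/(S+1))$ has Jacobian $|\nabla F|/((S+1)V)\le1$. The area formula now gives $\mathcal H^{S+1}(E)\ge\vol(M)/(S+1)$, which is the mass of the truncated cone.
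\end{proof}

\subsection{The foliation with $g=6$ and $m=1$}
Let $e_1,e_2,e_3$ be the imaginary quaternion units, and let $\R^8$ be the space of linear maps $X:\operatorname{Im}\mathbb H\to\mathbb H$ with $\sum X(e_j)e_j=0$. The group $K=Sp(1)\times Sp(1)$ acts by
\[(k_1,k_2)X(\xi)=k_2X(k_1^{-1}\xi k_1)k_1^{-1}.\]
Its orbits are orthogonal to the great circle
\[X_\phi(e_j)=\sqrt{2/3}\,\sin\phi_j\;e_j,\qquad (\phi_1,\phi_2,\phi_3)=(\phi-\tfrac{2\pi}3,\ \phi+\tfrac{2\pi}3,\ \phi).\]
Write an element of the Lie algebra as $\Omega=\frac12(\sum J_je_j,\sum L_je_j)$. Differentiating the action gives
\begin{equation}\label{metric}
\begin{split}
|\Omega X_\phi|^2&=\tfrac14\sum_j\big[\cos^2\phi_j\,(3J_j+L_j)^2+\sin^2\phi_j\,(J_j-L_j)^2\big]\\
&=\sum_j\big[\tfrac14\big(L_j+(1+2\cos2\phi_j)J_j\big)^2+\sin^22\phi_j\,J_j^2\big].
\end{split}
\end{equation}
The orbit volume is thus proportional to $|\sin6\phi|$, so this is the foliation with $g=6$, $m=1$. Its focal submanifolds are $M_+=KX_0$ and $M_-=KX_{\pi/2}$. We put $p_\theta=X_\theta$ for $M_+$ and $p_\theta=X_{\pi/2+\theta}$ for $M_-$, where $0\le\theta<\pi/6$.

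We call the plane with coordinates $(J_j,L_j)$ and metric \eqref{metric} the $j$-th \emph{block}, and write $\Omega^j$ for the component of $\Omega$ in it. For $\theta>0$ the stabilizer $\Gamma$ of $p_\theta$ is finite and contains the elements $(e_j,e_j)$. These act on the three blocks by three distinct nontrivial characters.

Let $R_j(u)=\exp(ue_j/2)$. The point $p_0$ is fixed by
\[k^0(t)=\big(R_3(\tfrac t2),R_3(-\tfrac{3t}2)\big)\ \text{ for }M_+,\qquad k^0(t)=\big(R_3(\tfrac t2),R_3(\tfrac t2)\big)\ \text{ for }M_-.\]
By \eqref{metric}, $k^0(t)p_\theta$ runs once around the normal circle of radius $\theta$ for $0\le t\le2\pi$.

\subsection{Twisted discs}
\begin{defn}
A \emph{twisted disc} is a smooth map $k:[0,\pi/6)\times\R\to K$ with
\[k(\theta,t+2\pi)=k(\theta,t)(e_3,e_3),\qquad k(0,t)=k(0,0)k^0(t).\]
It may depend on a further angle $\chi$. Put $\Omega_\theta=k^{-1}\partial_\theta k$ and $\Omega_t=k^{-1}\partial_tk$. Let $a(\theta)$ and $\ell(\theta)$ be positive functions with $\ell/\sin\theta\to1$ as $\theta\to0$. The disc is \emph{$(a,\ell)$-admissible} if, for $\theta>0$ and $j=1,2,3$,
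\begin{equation}\label{adm}
Q_j:=\underset{t,\chi}{\operatorname{average}}\big(a^2\,\Omega^j_\theta\otimes\Omega^j_\theta+\ell^{-2}\,\Omega^j_t\otimes\Omega^j_t\big)\le I .
\end{equation}
\end{defn}

The map $(\theta,t)\mapsto k(\theta,t)p_\theta$ parametrizes a disc which meets $M_\pm$ only at its centre. The intersection number there is $1$ mod $2$, as the homotopy $k(\epsilon\theta,t)p_\theta$, $0\le \epsilon\le1$, shows.

\begin{prop}\label{P2}
Suppose that the first factor is $M_\pm$ and carries an $(a,\ell)$-admissible disc. Then Proposition \ref{P1} remains true with $w_1$ replaced in $V$ by
\[W=\frac{\sin6\theta}{6\ell},\]
provided $r_1|d\theta_1(\nu)|\le a$ for all unit vectors $\nu$ tangent to the positive level sets of $F$. This proviso is automatic if $a=1$.
\end{prop}

\begin{proof}
Write $\theta=\theta_1$ and $M=\lambda_1M_\pm\times M'$. Let $Y$ be the set of points $y=(r_1p_\theta,x')$ with $F(y)>0$, and let $\Pi=(\pi',F/(S+1)):Y\to M'\times\R$. For $k'\in K$ and $z\in M'\times(0,\frac1{S+1})$ consider the fibre
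\[\Sigma_{k',z}=\{k'k(\theta,t)y:\ \Pi(y)=z,\ 0\le t<2\pi\}.\]
As before it is a proper cycle mod $2$ which links $M$, so it meets $E$. Let $n(k',z)$ count the intersections. With Haar probability measure on $K$,
\begin{equation}\label{count}
\iint n\,dk'dz\ge\frac{\vol (M')}{S+1}.
\end{equation}

We first count the intersections with $\theta>0$. Lift that part of $E$ to the $|\Gamma|$-fold cover $K\times Y$, and apply the area formula to
\[(\tilde k,y,t)\longmapsto(\tilde k\,k(\theta,t)^{-1},\Pi(y)).\]
Up to an adjoint transformation, which has determinant one, its differential is
\[(\Omega,\dot y,\dot t)\longmapsto(\Omega-\dot\theta\,\Omega_\theta-\dot t\,\Omega_t,\ d\Pi\,\dot y).\]
Choose an orthonormal basis $\nu_0,\nu_1,\dots$ of $\ker d\Pi$ with $d\theta(\nu_i)=0$ for $i\ge1$. Regard $\Omega_\theta,\Omega_t$ as tangent vectors at $y$, and put
\[v_1=\nu_0+d\theta(\nu_0)\Omega_\theta,\qquad v_2=\Omega_t/(r_1\ell).\]
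Let $\xi$ be an orthonormal basis of the tangent plane of the lifted set. Since the shear $\Omega\mapsto\Omega-\dot\theta\,\Omega_\theta$ has determinant one, the Jacobian equals
\[\frac{J\Pi\cdot r_1\ell}{|\Gamma|\vol(Ky)}\,D,\qquad D=|\det(\xi,v_1,v_2,\nu_1,\dots)| .\]
Here $\vol(Ky)=2\pi r_1^6\,w_1\sin\theta\,\vol(M_\pm)$. Hence these intersections contribute
\begin{equation}\label{dens}
\frac1{\vol(\lambda_1M_\pm)}\int_{E\cap\{\theta>0\}}\frac{|\nabla F|}{(S+1)V}\,\overline D
\end{equation}
to the $\chi$-average of the left side of \eqref{count}, where $V$ is formed with $W$ and $\overline D$ is the average of $D$ over $t,\chi$ and $\Gamma$.

Let $P$ be the orthogonal projection onto a $2$-plane perpendicular to $\xi,\nu_1,\nu_2,\dots$. Then $D\le\frac12(|Pv_1|^2+|Pv_2|^2)$. Averaging over $\Gamma$ removes all cross terms among $\nu_0$ and the three blocks. So by \eqref{adm} the average of $v_1\otimes v_1+v_2\otimes v_2$ is at most $I$, and $\overline D\le\frac12\tr P=1$.

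An intersection with $\theta=0$ comes from the centre of the disc, which is uniformly distributed on $M_\pm$. As in Proposition \ref{P1}, such intersections contribute at most $\mathcal H^{S+1}(E\cap\{\theta=0\})/\vol(\lambda_1M_\pm)$. Comparing with \eqref{count} gives $\mathcal H^{S+1}(E)\ge\vol(M)/(S+1)$.
\end{proof}

For $C(M_\pm)$ itself we take $F=r^6f(\theta)$ with $f(0)=1$ and $f(\pi/6)=0$. The conditions become
\begin{equation}\label{single}
f^2+\tfrac1{36}f'^2\le W^2,\qquad a\ge f\big/\sqrt{f^2+\tfrac1{36}f'^2}.
\end{equation}

In the rest of this section and in the Appendix,
\[s=\sin\theta,\quad c=\cos\theta,\quad s_2=\sin2\theta,\quad c_2=\cos2\theta.\]
We write a vector of $\R^3$ as $(J_1+iJ_2;J_3)$. The map $R_3(nt)R_1(u(\theta))R_3(n't)$ has left-trivialized velocities
\begin{equation}\label{vel}
\partial_\theta:\ (u'e^{-in't};\,0),\qquad \partial_t:\ (in\sin u\,e^{-in't};\ n\cos u+n').
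\end{equation}
The following example will be used for products.

\begin{lem}\label{hopf}
Both $M_+$ and $M_-$ carry a $(1,s_2/2)$-admissible disc. For it, $W=1-\frac43\sin^22\theta$.
\end{lem}
\begin{proof}
Take $k=(R_3(t/2),\,R_3(\mp t)R_1(2\theta)R_3(-t/2))$ for $M_\pm$. By \eqref{vel} and the second line of \eqref{metric}, $\Omega^3_\theta=0$ and $|\Omega_t^3|=s_2/2$. In blocks $1$ and $2$, both $\Omega_\theta$ and $\Omega_t/\ell$ oscillate along the $L$-axis with metric amplitude $1$. So each $Q_j$ has trace $1$.
\end{proof}

\subsection{The cone over $M_-$}
Put $x=s^2\in[0,\frac14]$ and $y=\frac43s_2^2=\frac{16}3x(1-x)$. Take
\[f=(1-y)^2,\qquad G=1+\tfrac{10}{27}y-\tfrac79y^2,\qquad \ell=sc/\sqrt G,\qquad a=1 .\]
Then $f^2+f'^2/36=(1-y)^2G=W^2$, so \eqref{single} holds. We claim that the disc
\[k=\big(R_3(t)R_1(u)R_3(-\tfrac t2),\ R_3(t)R_1(-2u)R_3(-\tfrac t2)\big),\qquad \sin u=\sqrt{1.04}\;s\,c_2,\]
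is admissible. Write $\sin^2u=\kappa x$, so that $\kappa=1.04(1-2x)^2$.

\emph{Block 3.} Here $\Omega_\theta^3=0$ and $\Omega^3_t=(\cos u-\frac12,\cos2u-\frac12)$. Since $\frac12\kappa x\le1-\cos u\le\kappa x$, \eqref{metric} gives
\[|\Omega_t^3|^2/x\le(1-\tfrac74\kappa x)^2+\tfrac9{16}(1-x)\kappa^2x=1-x\kappa\big[\tfrac72-(\tfrac9{16}+\tfrac52x)\kappa\big].\]
We have $(\frac9{16}+\frac52x)\kappa\le0.59$, so the right side is at most $1-3x(1-2x)^2$. On the other hand, $y\ge4x$ gives $(1-x)^2(1-2.1y)\le1-6x$. Therefore
\[\ell^2/x\ge(1-x)(2-G)=1-x\big[1+\tfrac{160}{81}(1-x)^2(1-2.1y)\big]\ge1-3x(1-2x)^2 .\]
Thus $Q_3\le I$.

\emph{Blocks 1 and 2.} The amplitudes of $\Omega^j_\theta$ and $\Omega^j_t$ are $u'(1,-2)$ and $\sin u\,(1,-2\cos u)$. By \eqref{metric}, the vectors $(1,-2)$ and $(1,-2\cos u)$ have squared length at most
\[\tfrac14\big(1+8\sin^2(\tfrac\pi6+\theta)\big)\le\tfrac14(3+7s+4s^2).\]
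Moreover $u'^2\le1.042(1-6x)^2$, and $G\le1+2x$ gives $\sin^2u/\ell^2\le1.04(1-x)$. Hence
\[\tr Q_j\le\tfrac{1.042}8(3+7s+4s^2)(2-13s^2+36s^4).\]
The product of the last two factors is at most $6+14s-31s^2<7.6$ for $s\le\frac13$. It is at most $7.5$ for $\frac13\le s\le\frac12$, where the last factor is at most $1$. So $\tr Q_j<1$, and $C(M_-)$ is minimizing mod $2$.

\subsection{The cone over $M_+$}\label{Mplus}
Take
\[f=\cos^23\theta,\qquad a=\cos3\theta,\qquad\ell=\tfrac13\sin3\theta .\]
Then $W=\cos3\theta$, and \eqref{single} holds with equality. Define $k=(k_1,k_2)$ by
\begin{align*}
k_1&=R_1(h)R_3(t)R_1(u)R_3(-\tfrac t2),\\
k_2&=R_3(-t)R_1(2\theta)R_3(\chi-t)R_1(\omega)R_3(\tfrac t2),
\end{align*}
where
\[\sin u=\frac{s_2}{\sqrt3},\qquad \omega=\frac\pi2-2\arctan c_2,\qquad h'\cos^2\frac u2=\frac{4\tan\theta}{\sqrt3}\,u',\qquad h(0)=0.\]
The factors $R_1(u)$ and $R_1(2\theta)$ shorten the component of $\Omega_t$ in block $3$. The factors $R_1(h)$ and $R_1(\omega)$ compensate for the first-order variation of the metric in blocks $1$ and $2$. The velocities are
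\begin{equation}\label{velplus}
\begin{aligned}
J(\partial_\theta)&=\big(u'e^{it/2}+h'\cos^2\tfrac u2\,e^{-it/2}+h'\sin^2\tfrac u2\,e^{3it/2};\ h'\sin u\sin t\big),\\
J(\partial_t)&=\big(i\sin u\,e^{it/2};\ \cos u-\tfrac12\big),\\
L(\partial_\theta)&=\big(\omega'e^{-it/2};\ 0\big)+2n_1,\\
L(\partial_t)&=\big(-i(1+c_2)\sin\omega\,e^{-it/2};\ \tfrac12-(1+c_2)\cos\omega\big)-s_2n_2 .
\end{aligned}
\end{equation}
As $\chi$ varies, the unit vectors $n_1,n_2$ are uniformly distributed in the plane with normal $(i\sin\omega\,e^{-it/2};\cos\omega)$. We verify \eqref{adm} from \eqref{velplus} in the Appendix. It follows that $C(M_+)$ is minimizing mod $2$.

\medskip
\noindent\textbf{Proof of Theorem \ref{T1}.} The first assertion has just been proved. For $g\le2$ the focal cones are flat. The cases $(m_1,m_2)\ne(1,1)$ are Theorems 1 and 2 of \cite{TZ}. The cases $(1,1)$ with $g=3$ and $g=4$ are in \cite{Liu} and \cite{CJZ}.\hfill$\Box$

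\section{Cones over products of focal submanifolds}\label{S4}

\subsection{Reduction to single factors}
Put
\[\Lambda_S=\frac S{(S+1)^2},\qquad R(r)=R_d(r)=\Big(\frac r{\sqrt d}\Big)^de^{(d-r^2)/2}.\]
Note that $\Lambda_S$ decreases in $S$.

\begin{defn}
A factor of dimension $d$ is \emph{$S$-good} if there is a continuous function $f(r,\theta)\ge0$ with $f(\sqrt d,0)=1$ which vanishes at $r=0$ and outside the range of $\theta$, is $C^1$ where it is positive, and satisfies there
\begin{equation}\label{good}
f^2+\Lambda_S|\nabla f|^2\le R^2w^2 .
\end{equation}
\end{defn}
An $S$-good factor is $S'$-good for all $S'\geq S$.

\begin{prop}\label{tensor}
If $\dim M=S$ and all factors are $S$-good, then $C(M)$ is minimizing. One factor $M_\pm$ may be tested with the weight $W$ of Lemma \ref{hopf} in place of $w$.
\end{prop}
\begin{proof}
Let $F=|x|^{S+1}\prod f_i(\sqrt S\,r_i/|x|,\theta_i)$. On the unit sphere,
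\[\frac{|\nabla F|^2}{(S+1)^2}\le\prod_if_i^2+\Lambda_S\sum_i|\nabla f_i|^2\prod_{j\ne i}f_j^2\le\prod_i\big(f_i^2+\Lambda_S|\nabla f_i|^2\big)\le\prod_i R_{d_i}(\sqrt Sr_i)^2w_i^2 .\]
The exponentials cancel because $\sum Sr_i^2=\sum d_i$, so the last product equals $V^2$. Apply Proposition \ref{P1} or \ref{P2}.
\end{proof}

\subsection{An inequality in one variable}\label{1d}
Consider either side of the maximum of a weight $w$ as in \eqref{wh}, with variable $v=\sqrt{gd}\,|\theta|$, or of $w=R_d$, with variable $v=\sqrt2\,|r-\sqrt d|$. Then $Z=-w_v/w$ increases from $0$ to $\infty$, and direct differentiation gives
\begin{equation}\label{ric}
Z'=1+\beta Z^2\pm\gamma Z\sqrt{1+\beta Z^2}.
\end{equation}
For \eqref{wh} with $m_1\le m_2$ the constants are
\[\beta=\frac{m_1+m_2}{2m_1m_2},\qquad\gamma=\frac{m_2-m_1}{\sqrt{2m_1m_2(m_1+m_2)}},\]
and the sign is $+$ on the side $\phi<\phi_0$. For $R_d$ they are $\beta=1/(2d)$ and $\gamma=1/\sqrt{2d}$. For multiplicities $(1,m)$ and the sign $+$,
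\begin{equation}\label{mono}
Z'=1+Z^2+\frac{m-1}{2m}\,Z\Big(\sqrt{Z^2+\tfrac{2m}{m+1}}-Z\Big),
\end{equation}
which increases with $m$.

Given a positive nondecreasing smooth function $e$ on $[0,1]$, define $\psi$, $\sigma$ and $B$ by
\[Z=e(\sigma)\tan\psi,\qquad\sigma=\sin\psi,\qquad B=w\cos\psi .\]
Then $B(0)=1$, $B'(0)=0$, $B$ tends to $0$ at the far end, and
\begin{equation}\label{Bp}
-B'=\sigma w\Big(e+\frac{H}{e+\sigma(1-\sigma^2)e'}\Big),\qquad H=(1-\sigma^2)Z'=G\pm\gamma e\sigma\sqrt G,
\end{equation}
where now $G=1-\sigma^2+\beta e^2\sigma^2$. For constants $N,N_1,\vartheta$ put
\[P(\sigma)=\big(e+\sigma(1-\sigma^2)e'\big)(N-N_1\sigma-e)-G-\gamma e\sigma(1-\vartheta\sigma^2).\]
If $\beta e^2\le\frac35$, then $\sqrt G\le1-\sigma^2/5$. So in this case $P\ge0$ with $\vartheta=\frac15$ implies
\begin{equation}\label{sub}
|B'|\le(N-N_1\sigma)\,\sigma w .
\end{equation}
Here $\beta$ and $\gamma$ may be replaced by upper bounds. We use four choices, all with $\vartheta=\frac15$ and $\beta e^2\le\frac35$.

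\begin{center}\small
\begin{tabular}{cccccll}
\toprule
&$\beta$&$\gamma$&$N$&$N_1$&$e$&lower bound for $P$ on $[0,1]$\\ \midrule
(a)&0.5&0.71&2.138&0&$0.75+0.2\sigma$&$0.041-0.128\sigma+0.175\sigma^2$\\
(b)&0.25&0.5&2.02&0&$0.87+0.34\sigma-0.17\sigma^2$&$\sigma(0.022-0.078\sigma^2+0.33\sigma^3)$\\
(c)&0.59&0.55&2.065&0.03&$0.8+0.2\sigma$&$(1-\sigma)(0.012-0.106\sigma+0.275\sigma^2)$\\
(d)&0.42&0.13&2.004&0.03&$0.95+0.1\sigma$&$0.0013-0.0362\sigma+0.42\sigma^2$\\ \bottomrule
\end{tabular}
\end{center}
The bounds in the last column are nonnegative. They are read off from the expansions
\begin{align*}
P_a&=0.041-0.1273\sigma+0.49675\sigma^2-0.3211\sigma^3+0.0484\sigma^4,\\
P_b&=0.0005+0.0512\sigma-0.029025\sigma^2-0.0779\sigma^3+0.49895\sigma^4-0.1615\sigma^5+0.050575\sigma^6,\\
P_c&=0.012-0.118\sigma+0.4204\sigma^2-0.3538\sigma^3+0.0444\sigma^4,\\
P_d&=0.0013-0.0362\sigma+0.58195\sigma^2-0.1605\sigma^3+0.0114\sigma^4 .
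\end{align*}

For $w=R$ we write $A(r)$ for the function $B$, glued from the two sides. Put $y=r^2/d$ and $t=1-y$. Since $Z^2=dt^2/(2y)$,
\begin{equation}\label{RA}
yR^2=A^2y^2+A^2y\,bt^2,\quad\text{that is,}\quad R^2=A^2\,\frac{y+bt^2}y,\qquad\text{where } b=\frac d{2e^2}.
\end{equation}
If $e$ is constant and $b>\frac14$, then $G\le1$ gives $H\le1+1/(16b-4)$. In that case \eqref{Bp} and \eqref{RA} give
\begin{equation}\label{rho}
\Lambda_SA_r^2\le\varrho\,\sigma^2R^2=\varrho A^2\,\frac{bt^2}y\qquad\text{for any }\ \varrho\ge2\Lambda_S\Big(e+\frac1e\Big(1+\frac1{16b-4}\Big)\Big)^2 .
\end{equation}

\subsection{Spheres and focal submanifolds}
\begin{lem}\label{Lf}
The circle is $7$-good. All other spheres, and all focal submanifolds with $g=3,4$, are $6$-good. Focal submanifolds with $g=6$ are $8$-good, and $M_\pm$ are $7$-good for the weight $W$ of Lemma \ref{hopf}.
\end{lem}
\begin{proof}
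By \eqref{sub} with $N_1=0$, the radial inequality
\begin{equation}\label{rad}
A^2+\Lambda_SA_r^2\le R^2
\end{equation}
holds if $2\Lambda_SN^2\le1$. Row (a) gives it for $d=1$, $S=7$, and row (b) for $d\ge2$, $S=6$. This settles the spheres. For $d\ge5$ and $S\ge7$, \eqref{rad} also holds with the constant $e=\frac57$, since one may then take $\varrho=1$ in \eqref{rho}.

Suppose that $w\ge\cos(\sqrt h\,\theta)$ for $\sqrt h\,\theta\le\pi/2$. Let $f=A(r)\cos^2(\sqrt h\,\theta)$ on this range and $f=0$ beyond it. By \eqref{RA}, $A^2/r^2\le R^2/(d-\frac12\max e^2)$. So \eqref{good} follows from \eqref{rad} as soon as
\begin{equation}\label{hcond}
4\Lambda_Sh\le d-\tfrac12\max e^2 .
\end{equation}

To find $h$, we use three standard inequalities, each valid until its right side first vanishes:
\[\cos u\cos u'\ge\cos\sqrt{u^2+u'^2},\qquad 1-\tfrac43\sin^2u\ge\cos\big(\sqrt{8/3}\,u\big),\qquad\frac{\sin u}u\ge\cos\frac u{\sqrt3}.\]
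By \eqref{wf} we may take $h=\frac43d$ for $g=3$, $h=m_1+4m_2\le2d-1$ for $g=4$, and $h=\frac{12}5d$ for $g=6$. For $W$ we may take $h=\frac{32}3$.

For $g=3,4$ use row (b), where $e\le1.04$ and $4\Lambda_6=\frac{24}{49}$. Then \eqref{hcond} holds because $d\ge2$ and $d\ge3$ respectively. For $g=6$ use $e=\frac57$. Then \eqref{hcond} reads $\frac{128}{135}d\le d-\frac{25}{98}$ for $S=8$, which holds for $d\geq5$. For $W$ and $S=7$ it reads $\frac{14}3\le5-\frac{25}{98}$, which also holds.
\end{proof}

\noindent\textbf{Proof of sufficiency in Theorem \ref{T2}.} For $S\ge8$ all factors are $S$-good. For $S=7$ at most one factor has $g=6$; it is then $M_\pm$, and we use $W$. For $S=6$ with no circle, every factor has dimension at most $4$ and is $6$-good. In each case Proposition \ref{tensor} applies.\hfill$\Box$

\section{Cones over products of minimal isoparametric hypersurfaces and mixed type}\label{S5}

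\subsection{Hypersurface factors}
\begin{lem}\label{couple}
Let the function $B$ of a hypersurface factor satisfy \eqref{sub} on both sides, with $g\Lambda_SN^2\le1$. Let $A$ be built from a constant $e$, with $b$ and $\varrho<1$ as in \eqref{rho}. If
\begin{equation}\label{kcond}
\Big(1-\frac{N_1}N\Big)^2\le1-\epsilon,\qquad\text{where }\ \epsilon=\frac1{8b\sqrt{\varrho(1-\varrho)}},
\end{equation}
then the factor is $S$-good.
\end{lem}
\begin{proof}
Take $f=AB$, let $\sigma$ refer to $B$, and put $X=g\Lambda_SB_v^2/w^2$. By \eqref{RA} and \eqref{rho}, the inequality \eqref{good} follows from $(1-\sigma^2)(y+\varrho bt^2)+X\le y+bt^2$, that is, from
\[X\le\sigma^2(1-t)+b(1-\varrho+\varrho\sigma^2)t^2 .\]
The minimum of the right side over $t$ is
\[\sigma^2-\frac{\sigma^4}{4b(1-\varrho+\varrho\sigma^2)}\ge\sigma^2(1-\epsilon\sigma).\]
On the other hand $X\le\sigma^2(1-N_1\sigma/N)^2\le\sigma^2(1-\epsilon\sigma)$, by \eqref{kcond} and convexity.
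\end{proof}

We record the constants to be used.
\begin{itemize}
\item For $g=3$ and $S\geq10$, take $e^2=\frac38$. Then $b\ge4$, $\varrho=0.854$ is allowed, and $\epsilon\le0.0885$.
\item For $g=4,6$ and $S\ge14$, take $e=\frac12$. Then $b=2d\ge8$, $\varrho=0.8$ is allowed, and $\epsilon=1/(6.4d)$.
\end{itemize}

\begin{lem}\label{Lh}
A hypersurface factor with $m_1=m_2$ is $(4g-2)$-good. For $g=4$, a hypersurface factor is $14$-good if its multiplicities are $(2,3)$, it is $15$-good unless they are $(1,m)$ with $m\ge7$, and it is always $17$-good.
\end{lem}
\begin{proof}
Let $m_1=m_2$, so that $\gamma=0$ and $\beta\le1$. Put $S=4g-2$ and $N=(g\Lambda_S)^{-1/2}$. Then $N=(1-\eta)+(1-\eta)^{-1}$, where $(1-\eta)^2=1-\frac1{2g}$. Take $e=1-\zeta$ with $\zeta=\eta/(1+\sigma)$. With $\beta=1$ one computes
\[P=\eta\sigma-\zeta^2(1-\sigma+2\sigma^2)+\Big(\frac{\eta^2}{1-\eta}-N_1\sigma\Big)\big(1-\zeta(1-\sigma+\sigma^2)\big).\]
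Now $\zeta^2(1-\sigma+2\sigma^2)\le\eta^2(1-\sigma/2)$, and the last factor lies between $1-\eta$ and $1-\frac38\eta$. Hence
\[P\ge\sigma\big(\eta+\tfrac12\eta^2-N_1(1-\tfrac38\eta)\big).\]
For $g=3$ we have $\eta>0.087$ and take $N_1=0.092$. For $g=4,6$ we have $\eta>0.042$ and take $N_1=0.04$. In each case $P\ge0$, so \eqref{sub} holds, and \eqref{kcond} holds as well.

Now let $g=4$ and $m_1<m_2$. Then $d\ge6$, so \eqref{kcond} holds for $N_1=0.03$ and $N\le2.18$. The values of $(4\Lambda_S)^{-1/2}$ for $S=14,15,17$ exceed $2.004$, $2.065$, $2.18$ respectively.

Row (d) covers $(2,3)$. Row (c) covers $(1,6)$, hence $(1,m)$ for $m\le6$ by \eqref{mono}. It also covers all cases with $m_1\ge2$, where $\beta,\gamma\le\frac12$. Finally, row (a) covers every $(1,m)$ by letting $m\to\infty$ in \eqref{mono}, and $2.138\le2.18-0.03\sigma$.
\end{proof}

\noindent\textbf{Proof of sufficiency in Theorem \ref{T3}.} Since $S\ge10$, spheres and focal submanifolds are $S$-good. So are hypersurface factors with $m_1=m_2$. Consider a hypersurface factor with unequal multiplicities; it has $g=4$ and dimension $d=2(m_1+m_2)<S$. If $S=14$, then $m_1+m_2\le6$ and, outside the exception, its multiplicities are $(2,3)$. If $S=15$ or $16$, they are not $(1,m)$ with $m\ge7$. So Lemma \ref{Lh} and Proposition \ref{tensor} apply in every case.\hfill$\Box$

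\subsection{Non-minimizing cones}
We use competitors of the kind introduced in \cite{BL}. Deform $M$ through a one-parameter family in one of two ways.
\begin{itemize}
\item Move a hypersurface factor through its parallel leaves. The relative volume is the weight $w$ of \eqref{wh}.
\item Write $M$ as a minimal product of $M_1$ and $M'$, and take $\sin\phi\,M_1\times\cos\phi\,M'$. The relative volume is \eqref{wh} with $g=2$ and multiplicities $(d_1,S-d_1)$.
\end{itemize}
In both cases take the side with the sign $+$ in \eqref{ric}, and let $v\in[0,v_1]$ be the variable used there. A curve in the $(r,v)$-plane sweeps out a current of mass at most
\[\vol(M)\int r^Sw(v)\sqrt{dr^2+r^2dv^2/(gS)} .\]
The leaves drop in dimension at $v=v_1$. So curves from $(1,0)$ to the wall $v=v_1$ give competitors for the cone, both integral (if $M$ is orientable) and mod $2$.

Suppose that $C(M)$ is minimizing. By homogeneity, the distance to the wall in this metric has the form $r^{S+1}B_0(v)/(S+1)$. The function $B_0$ is locally Lipschitz, and
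\[B_0(0)=1,\qquad B_0\le w,\qquad B_0^2+B_0'^2/N_0^2\le w^2,\qquad\text{where } N_0=(g\Lambda_S)^{-1/2}.\]
From $|B_0'|\le N_0\sqrt{2(1-B_0)}$ and $w^2=1-v^2+O(v^3)$ we see that
\[\limsup_{v\to0}\frac{2(1-B_0)}{v^2}=1+\tau^2\quad\text{for some finite }\tau\ge0 .\]
Then $|B_0'|\le(N_0\tau+o(1))v$, and integration gives
\begin{equation}\label{nec}
1+\tau^2\le N_0\tau .
\end{equation}
In particular $N_0\ge2$, which is equivalent to $S\ge4g-2$.

Two cases remain: $g=4$, $S=14$ with multiplicities $(1,m)$, $m\ge2$; and $g=2$, $S=6$ with multiplicities $(1,5)$. By \eqref{mono} the first may be estimated as if $m=2$. We use the construction of \S\ref{1d} with $N_1=0$ and the following data.
\begin{center}\small
\begin{tabular}{cccccl}
\toprule
&$\beta$&$\gamma$&$\vartheta$&$N$&$e$\\ \midrule
$(1,2)$&0.75&0.288&0.2&2.0045&$0.93+0.1\sigma$\\
$(1,5)$&0.6&0.516&0.334&2.021&$0.86+0.2\sigma$\\ \bottomrule
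\end{tabular}
\end{center}
This time $\gamma$ is a lower bound, $N\ge N_0$, and $\sqrt G\ge1-\vartheta\sigma^2$ by concavity of the square root. Expanding $P$ gives, respectively,
\[-P\ge0.0007+\sigma(0.1459-0.3026\sigma+0.185\sigma^2),\qquad -P\ge0.0015+\sigma(0.1513-0.3731\sigma+0.2399\sigma^2).\]
Both quadratics have negative discriminant, so $P<0$. By \eqref{Bp}, $-B'\ge N_0\sigma w$, and therefore $B^2+B'^2/N_0^2\ge w^2$.

A curve of steepest descent of $r^{S+1}B/(S+1)$ from a point with $v>0$ runs to the wall. By the last inequality, its length is at most the initial value of this function. Hence $B_0\le B$. Since $2(1-B)=(1+e(0)^{-2})v^2+o(v^2)$, we get $\tau\ge1/e(0)>1$. Then \eqref{nec} gives $N\ge e(0)+1/e(0)$, contradicting $P(0)<0$.

This proves necessity in Theorems \ref{T2} and \ref{T3}.\hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{T4}.} For two or more factors apply Theorems \ref{T2} and \ref{T3}. For a single factor apply Theorem \ref{T1} or the theorem quoted in \S\ref{S2}. Optimality is shown by the $7$-dimensional cone over $S^1\times S^5$, and by the $22$-dimensional cone over the product of $S^{15}$ with the minimal hypersurface of $S^7$ having $g=6$.\hfill$\Box$

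\appendix
\section{Admissibility of the disc for $M_+$}

We verify \eqref{adm} for the disc of \S\ref{Mplus}. In each block we use the orthonormal coordinates given by the second line of \eqref{metric}. Put
\[z=1-c_2\in[0,\tfrac12],\qquad\zeta=1-2z,\qquad\mu=\sin^23\theta,\qquad m=2\ell/s_2,\qquad\iota=c_2/\cos u,\]
\[A=1-\mu+m^{-2},\qquad\Theta=\tfrac{\sqrt3}2\,ah'\cos^2\tfrac u2 .\]
Then $s_2^2=z(2-z)$, $m^2=(1-\frac23z)^2/(1-\frac12z)$ and $\sin\omega=s_2^2/(1+c_2^2)$. The following bounds are immediate:
\begin{equation}\label{basic}
c_2\le\iota\le\sqrt{1-z},\qquad\sin\omega\le1.2z,\qquad\tan^2\tfrac u2\le0.096s_2^2\le0.072\mu .
\end{equation}
Since $a=c\zeta$, we also have
\begin{equation}\label{Th}
\Theta^2=\tfrac83z\zeta^2\iota^2\le\tfrac23\zeta^2(1-\zeta^2)\le\min\{\tfrac16,\,0.257\zeta\}.
\end{equation}
Finally $A=2-\mu(1-\rho)$, where $\rho=(15-8z)/(3-2z)^4$ increases to $\frac{11}{16}$. Thus $1+\rho\le A\le2$.

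\subsection*{Block 3}
By \eqref{velplus}, $Q_3=m^{-2}\,n\otimes n+\mathcal N$, where
\[n=(-s_2\xi,\ 2\cos u-1),\qquad\xi=\frac{1+2c_2}{3(1+\cos u)}-\frac z{1+c_2^2},\]
\[\mathcal N=\tfrac12A\sin^2\omega\;(1,0)^{\otimes2}+\tfrac83\Theta^2\tan^2\tfrac u2\;j^{\otimes2},\qquad j=(\tfrac12+c_2,\ s_2).\]
From $1-\frac z3\le\cos u\le1-\frac16s_2^2$ we get
\[-\tfrac z7\le\xi\le\tfrac12-\tfrac34z,\qquad |\xi|\le\tfrac18(1+3\zeta),\qquad|n\cdot j|\le s_2 .\]
Expanding in $z$,
\[m^2-|n|^2\ge z^2\big(\tfrac23-\tfrac{103}{72}z+\tfrac{65}{144}z^2\big)\ge z^2(0.064+0.489\zeta+0.11\zeta^2).\]
By \eqref{basic}, \eqref{Th} and $s_2^2\le2z=1-\zeta$, we have $\tr\mathcal N\le0.36(1-\zeta)$ and
\[\langle\mathcal Nn,n\rangle\le z^2\big[0.0225(1-\zeta)(1+3\zeta)^2+0.27\zeta\big]\le z^2(0.0225+0.383\zeta+0.07\zeta^2).\]
Consequently
\[(m^2-|n|^2)(1-\tr\mathcal N)-\langle\mathcal Nn,n\rangle\ge z^2(0.017-0.05\zeta+0.17\zeta^2)\ge0 .\]
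Since $(I-\mathcal N)^{-1}\le I+\mathcal N/(1-\tr\mathcal N)$, this gives $\langle(I-\mathcal N)^{-1}n,n\rangle\le m^2$, that is, $Q_3\le I$.

\subsection*{Blocks 1 and 2}
Put $\tau=\tan\theta/\sqrt3$ in block $2$ and $\tau=-\tan\theta/\sqrt3$ in block $1$. Then
\[|\tau|\le\tfrac13,\qquad c^{-2}=1+3\tau^2,\qquad m=c(1-\tau^2),\qquad a=c^3(1-9\tau^2),\qquad\mu\le27\tau^2c^2 .\]
Up to the sign of the first coordinate, \eqref{velplus} gives
\[Q_j=\frac12\begin{pmatrix}|p|^2&p\cdot q\\ p\cdot q&|q|^2\end{pmatrix}+\begin{pmatrix}\alpha&0\\0&0\end{pmatrix}+\mathcal R,\qquad \alpha=\frac A2\Big(1-\frac{\sin^2\omega}2\Big).\]
The first term comes from the harmonics $e^{\pm it/2}$, the second from $n_1,n_2$, and $\mathcal R$ from $e^{3it/2}$. By \eqref{basic} and \eqref{Th},
\[\tr\mathcal R\le\tfrac32\Theta^2\tan^4\tfrac u2\le\mu/500 .\]
The vectors are $p=\frac23\sqrt\mu\,(-\delta_1,\delta_2)$ and $q=(q_1,q_2)$, with
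\begin{align*}
q_1&=c^5\iota\,(1-9\tau^2)(1+3\tau)(1-\tau)(1-4\tau),& q_2&=c\,\frac{1+3\tau}{1+\tau},\\
\delta_1&=\frac am\Big[3\tau+4\tau^2+\frac{6\tau^2}{1+9\tau^4}+(1-\iota)(1+\tau)(1-4\tau)\Big],&\delta_2&=\frac1{m^2}\Big[\tau-\frac{3\tau^2(1-3\tau^2)}{1+9\tau^4}\Big].
\end{align*}
We shall use $a/m\le1-9\tau^2$, $m^{-2}\le1+6.2\tau^2$ and $0\le1-\iota\le6\tau^2c^2$.

Next, $1-\alpha=\frac12\mu(1-\rho)+\frac14A\sin^2\omega$. We have $\rho\le0.4$ for $|\tau|\le\frac14$ (that is, for $z\le\frac6{19}$), and $\rho\le0.504$ for $z\le0.4$. For $z\ge0.4$ we have $\sin^2\omega\ge0.22$ and $A\ge1+\rho$. Hence
\begin{equation}\label{al}
1-\alpha\ge0.248\mu\ \text{ always},\qquad1-\alpha\ge0.3\mu\ \text{ for }|\tau|\le\tfrac14 .
\end{equation}

\textbf{(I)} $\tau=-\sigma\le0$. Since $c^2(1+3\sigma-4\sigma^2)\le\frac43$, the bracket in $\delta_1$ lies between $-3\sigma$ and $-3\sigma+18\sigma^2\le3\sigma$. So $|\delta_1|\le3\sigma(1-9\sigma^2)$. Also
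\[|\delta_2|\le\sigma(1+3\sigma-9\sigma^3)(1+6.2\sigma^2)\le\sigma(1+5.5\sigma).\]
Therefore
\[\delta_1^2+\delta_2^2\le\sigma^2(10+11\sigma-50.75\sigma^2)\le13\sigma^2c^2 .\]
Moreover $q_2^2\le c^2(1-4\sigma+9\sigma^3)$ and
\[q_1^2\le c^2(1+2\sigma-11\sigma^2-12\sigma^3)^2\le c^2(1+4\sigma-18\sigma^2-9\sigma^3),\]
so $\frac12|q|^2\le1-12\sigma^2c^2$. By \eqref{al},
\[\frac{|p|^2}{2(1-\alpha-\mu/500)}+\frac{|q|^2}{2(1-\mu/500)}\le11.75\sigma^2c^2+1-12\sigma^2c^2+0.06\sigma^2c^2\le1 .\]
This implies $Q_1\le I$.

For $\tau>0$ we use the determinant instead. It suffices to show that $D_1,D_2>0$ and
\begin{equation}\label{det}
(\delta_2q_2-\delta_1q_1)^2\le9D_1D_2,
\end{equation}
where
\[D_1=\frac{1-\alpha}\mu-0.002-\frac29(\delta_1^2+\delta_2^2),\qquad D_2=1-\frac\mu{500}-\frac{|q|^2}2 .\]
Throughout this range $\delta_1\ge0$, $q_2^2\le c^2(1+4\tau)$, and
\[0\le\delta_2\le\tau(1-1.8\tau)(1+6.2\tau^2)\le\tau(1-0.9\tau).\]

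\textbf{(II)} $0<\tau\le\frac14$. Put $\nu=1-4\tau$. Then
\[\delta_1\le\tau(3+16\tau-18\tau^2)(1-9\tau^2)\le4.1\tau,\qquad0\le q_1\le c\nu(1+2\tau)(1-9\tau^2).\]
Thus $q_1\le\frac{10}9c\nu$ and $q_1^2\le c^2\nu(1-12\tau^2)$. It follows that
\[D_1\ge0.298-3.96\tau^2\ge0.05+0.24\nu,\qquad D_2\ge\tau^2c^2(2.9+6\nu).\]
So $9D_1D_2\ge\tau^2c^2\max\{1.3,\,23\nu^2\}$. The numbers $\delta_2q_2$ and $\delta_1q_1$ are nonnegative, with squares at most $1.22\tau^2c^2$ and $21\nu^2\tau^2c^2$ respectively. This proves \eqref{det}.

\textbf{(III)} $\frac14\le\tau\le\frac13$. Here
\[\delta_1\le(1-9\tau^2)(3\tau+10\tau^2)\le0.61,\qquad\delta_2\le0.234,\qquad|q_1|\le\tfrac1{18},\qquad q_2^2\le\tfrac74 .\]
So $D_1\ge0.15$ and $D_2\ge0.12$. The left side of \eqref{det} is at most $0.12$, while the right side is at least $0.162$.

Hence $Q_2\le I$, and the disc is admissible.\hfill$\Box$

\end{document}
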